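\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Npq}{\mathcal{N}_{p,q}}
\newcommand{\Opq}{\Omega_{p,q}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The Fermat-type principle for an indefinite Lagrangian]
{A short proof of the Fermat-type principle for an indefinite Lagrangian with linear Noether charge}
\author{Claude}
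\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an indefinite $C^1$ Lagrangian with an infinitesimal symmetry $K$ whose Noether charge is a one-form $Q$. Caponio, Corona, Giamb\`o and Piccione characterized the solutions of the Euler-Lagrange equations that have a given energy and join a point to a flow line of $K$ by an equation for the differential of the arrival time. We give a short, self-contained proof of their theorem. The equation says that the curve is an extremal of $L+tQ$, and a translation in flow-box coordinates turns these extremals into those of $L$. Two appendices treat an affine charge and a vector field $K$ of class $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

A trajectory of an autonomous Lagrangian system cannot, in general, be required to have given endpoints, a given parameter interval and a given energy all at once. One way to gain the missing degree of freedom is to let the final point slide along a curve $\gamma$. For light rays in General Relativity this leads to Fermat's principle: among the lightlike curves from an event to an observer $\gamma$, the geodesics are, up to parametrization, those at which the arrival time is stationary \cite{Kovner,Perlick}. Versions suited to critical point theory were obtained for standard stationary spacetimes in \cite{FGM}, and without a global splitting in \cite{Caponio}. We refer to \cite{CJ} for a recent survey.

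Caponio, Corona, Giamb\`o and Piccione \cite[Theorem 5.1]{CCGP} extended the principle to indefinite Lagrangians $L$ that are only of class $C^1$, need not be homogeneous, and have an infinitesimal symmetry $K$ with linear Noether charge $Q$. Their proof works with the manifolds $\mathcal N_{p,\gamma(t)}$ of curves of constant charge from $p$ to $\gamma(t)$. They show, using a theorem of Palais \cite{Palais}, that the flow of $K$ induces diffeomorphisms $F^t$ between these manifolds. They then carry a splitting of the tangent spaces along $\d F^t$ and study a functional of the pair (curve, arrival time). The local product structure of $L$, the properties of the constraint and the regularity of critical points are taken from \cite{CC}.

In this note we prove the same result, Theorem~\ref{thm:main}, without quoting any result of \cite{CCGP} or \cite{CC}. Two observations shorten the argument. First, the differential of the energy functional occurs on both sides of the arrival time equation and cancels. What remains is the Euler-Lagrange equation of
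\[
L_t:=L+tQ,
\]
with $t$ frozen at the arrival time. Second, in suitable flow-box charts $F^t$ adds a linear function of the parameter to one cyclic coordinate, and the equations of $L$ along $F^t(z)$ coincide term by term with those of $L_t$ along $z$. Hence $F^t$ is never differentiated as a map of path spaces. Palais' theorem, the family of constraint manifolds, the transport of their tangent spaces and the two-variable functional all drop out, and the product form of $L$ is not used.

Several ingredients are not new. The constraint of constant charge and the use of variations along $K$ are due to Giannoni and Piccione \cite{GP}. They were adapted to Lagrangians in \cite{CC}, where flow-box charts also appear. The maps $F^t$ and the arrival times come from \cite{Caponio,CCGP}, and the identities \eqref{eq:shift} are in \cite[Proposition 4.4]{CCGP}. That a uniformly moving frame adds to the Lagrangian a term linear in the velocity is familiar from Larmor's theorem in mechanics.

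The proof occupies Sections~\ref{sec:notation}--\ref{sec:main} and does not depend on the appendices. Appendix~\ref{app:affine} covers the affine case \cite[Theorem A.2]{CCGP}, with a correction to the domain of the arrival times. In \cite{CCGP} the field $K$ is taken of class $C^3$ in order to show that $F^t$ is a diffeomorphism, and Remark 2.2 there leaves open whether $C^1$ would do. Appendix~\ref{app:C1} shows that $C^1$ is enough for the theorem.

\section{Notations and assumptions}\label{sec:notation}

Let $M$ be a smooth connected manifold of dimension $m+1\ge2$, and let $\norm{\cdot}$ be the norm of an auxiliary Riemannian metric. For a function on $TM$, the symbols $\partial_x$ and $\partial_v$ denote the partial differentials in the coordinates $(x,v)$ induced by a chart of $M$. A \emph{solution} for a Lagrangian $L\colon TM\to\R$ is a $C^1$ curve $z\colon[0,1]\to M$ satisfying, in charts,
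\begin{equation}\label{eq:EL}
\frac{\d}{\d s}\,\partial_vL(z,\dot z)=\partial_xL(z,\dot z)\qquad\text{for all }s.
\end{equation}
It has \emph{energy} $\kappa$ if $E(z,\dot z)\equiv\kappa$, where $E(x,v):=\partial_vL(x,v)[v]-L(x,v)$. Our hypotheses are those of \cite{CCGP}.

\begin{assumption}\label{ass:1}
$L$ is of class $C^1$ and is invariant under the flow $\psi_t$ of a complete $C^3$ vector field $K$. There is a $C^1$ one-form $Q$ such that $\partial_vL(x,v)[K]=Q(v)$ on $TM$, and $Q(K)\equiv-1$.
\end{assumption}

\begin{assumption}\label{ass:2}
For some positive continuous functions $C$ and $\lambda$, the Lagrangian $L_c:=L+Q^2$ satisfies, in local coordinates,
\begin{equation}\label{eq:growth}
L_c(x,v),\ |\partial_xL_c(x,v)|\le C(x)(1+\norm v^2),\qquad |\partial_vL_c(x,v)|\le C(x)(1+\norm v),
\end{equation}
and, for all $x\in M$ and $v,w\in T_xM$,
\begin{equation}\label{eq:monotone}
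\big(\partial_vL_c(x,v)-\partial_vL_c(x,w)\big)[v-w]\ge\lambda(x)\norm{v-w}^2.
\end{equation}
\end{assumption}

\begin{assumption}\label{ass:3}
The function $L(\cdot,0)$ is bounded above, and $\kappa$ is a real number with $\kappa\le-\sup_{x\in M}L(x,0)$.
\end{assumption}

We regard $Q$ as a function on $TM$ and put $L_t:=L+tQ$ for $t\in\R$. Then
\begin{equation}\label{eq:shift}
L(x,v+tK)=L_t(x,v)-\tfrac12t^2,\qquad E(x,v+tK)=E(x,v)+tQ(v)-\tfrac12t^2.
\end{equation}
Indeed, the first identity follows by integrating $\frac{\d}{\d t}L(x,v+tK)=Q(v+tK)=Q(v)-t$. Differentiating it in $v$ gives $\partial_vL(x,v+tK)[v+tK]=\partial_vL(x,v)[v]+2tQ(v)-t^2$, whence the second.

Since $K$ has no zeros, the flow-box theorem provides around each point a $C^2$ chart $(x^0,\dots,x^m)$, onto an open box, in which $K$ is the constant vector $e_0=(1,0,\dots,0)$. We call such a chart \emph{adapted}. In an adapted chart Assumption~\ref{ass:1} gives
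\begin{equation}\label{eq:cyclic}
L\text{ and }Q=\frac{\partial L}{\partial v^0}\text{ do not depend on }x^0,\qquad \frac{\partial Q}{\partial v^0}=-1.
\end{equation}

\section{Variational setting}\label{sec:setting}

Fix a flow line $\gamma(t)=\psi_t(q)$ and a point $p\notin\gamma(\R)$. Let $\Opq$ be the Hilbert manifold of $H^1$ curves $z\colon[0,1]\to M$ from $p$ to $q$, and let
\[
\Npq:=\{z\in\Opq:\ Q(\dot z)\text{ is a.e.\ constant}\}.
\]
For any $H^1$ curve $z$ we set
\[
\cL(z):=\int_0^1L(z,\dot z)\,\d s,\qquad \cE(z):=\int_0^1E(z,\dot z)\,\d s,\qquad \cQ(z):=\int_0^1Q(\dot z)\,\d s.
\]

We use two textbook facts about a Lagrangian $G\in C^1(TM)$ whose derivatives obey bounds of the form \eqref{eq:growth}, as those of $L$, $Q$ and $L_t$ do. For an $H^1$ vector field $\xi$ along $z$, put
\[
\delta G[\xi]:=\partial_xG(z,\dot z)[\xi]+\partial_vG(z,\dot z)[\dot\xi].
\]
By the chain rule, this function of $s$ is the same in all $C^2$ charts. We call $z$ an \emph{extremal} of $G$ if $\int_0^1\delta G[\xi]\,\d s=0$ whenever $\xi(0)=0$ and $\xi(1)=0$.
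\begin{itemize}
\item \emph{First variation.} The action of $G$ is $C^1$ on $\Opq$, with differential $\xi\mapsto\int_0^1\delta G[\xi]\,\d s$. This follows by dominated convergence; see the first part of the proof of \cite[Proposition 3.1]{AS}.
\item \emph{The du Bois-Reymond lemma.} The curve $z$ is an extremal of $G$ if and only if, in charts, $\partial_vG(z,\dot z)$ agrees a.e.\ with an absolutely continuous function $P$ such that $\dot P=\partial_xG(z,\dot z)$ a.e. By a partition of unity, it suffices to check this near each $s_0\in[0,1]$ in one chart.
\end{itemize}
Note also that $z\mapsto Q(\dot z)$ is a $C^1$ map from $\Opq$ to $L^2([0,1])$, with differential $\delta Q$. In charts it is the sum of the products $Q_i(z)\dot z^i$, where $z\mapsto Q_i(z)$ is $C^1$ into $C^0$ and $z\mapsto\dot z^i$ is bounded and linear into $L^2$.

\begin{proposition}\label{prop:constraint}
$\Npq$ is a closed $C^1$ submanifold of $\Opq$. For each $t\in\R$, a curve $z\in\Opq$ is an extremal of $L_t$ if and only if $z\in\Npq$ and $\d\cL(z)+t\,\d\cQ(z)$ vanishes on $T_z\Npq$.
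\end{proposition}

\begin{proof}
Let $L^2_0$ be the space of $L^2$ functions with zero mean. Then $\Npq$ is the zero set of the $C^1$ map $\Phi\colon\Opq\to L^2_0$, $\Phi(z):=Q(\dot z)-\cQ(z)$. Let $\cW_z$ be the space of fields $\mu K(z)$ with $\mu\in H^1_0([0,1])$. By \eqref{eq:cyclic}, $\delta Q[\mu K]=-\dot\mu$ and $\delta L[\mu K]=Q(\dot z)\dot\mu$. Since $\dot\mu$ has zero mean,
\[
\d\Phi(z)[\mu K]=-\dot\mu,\qquad \big(\d\cL(z)+t\,\d\cQ(z)\big)[\mu K]=\int_0^1\Phi(z)\,\dot\mu\,\d s.
\]
Here $\dot\mu$ ranges over all of $L^2_0$. The first formula thus shows that $\d\Phi(z)$ maps $\cW_z$ onto $L^2_0$. Hence $\Phi$ is a submersion, $\Npq$ is a closed $C^1$ submanifold, and $T_z\Opq=T_z\Npq+\cW_z$ at its points. The second formula shows that $\d\cL(z)+t\,\d\cQ(z)$ vanishes on $\cW_z$ exactly when $z\in\Npq$. The equivalence follows.
\end{proof}

The next lemma needs a proof because $L$ is only $C^1$ (compare \cite[Proposition A.1]{CC}). After one makes $L$ convex, its first half is the classical Hilbert-Weierstrass argument \cite[Chapter 15]{Clarke} and its second half is the usual envelope argument.

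\begin{lemma}\label{lem:regularity}
The extremals of $L$ are exactly the solutions of \eqref{eq:EL}, and $E$ is constant along each of them.
\end{lemma}

\begin{proof}
Solutions are extremals by the du Bois-Reymond lemma. Let $z$ be an extremal. The claims are local, so we work on a compact interval that $z$ maps into an adapted chart, with $P$ as above. By \eqref{eq:cyclic}, the $0$-th component of $\dot P=\partial_xL$ says that $Q(\dot z)=c$ a.e.\ for some constant $c$. The Lagrangian
\[
\Lambda:=L+(Q-c)^2=L_c-2cQ+c^2
\]
has the same values and first derivatives as $L$ where $Q=c$, and it satisfies \eqref{eq:monotone}. So, for every $s$, the strongly concave function
\[
f(s,v):=P(s)[v]-\Lambda(z(s),v)
\]
of $v$ has a unique critical point $u(s)$, which is its maximum point, and $u=\dot z$ a.e. By \eqref{eq:monotone} there is $\lambda_0>0$ such that, for each $r$,
\[
\lambda_0|u(s)-u(r)|\le\big|P(s)-\partial_v\Lambda(z(s),u(r))\big|\longrightarrow0\qquad\text{as }s\to r.
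\]
Thus $u$ is continuous. Therefore $z$ is $C^1$, hence so is $P$, and \eqref{eq:EL} holds everywhere.

The energy along $z$ is $e(s)=f(s,u(s))=\max_vf(s,v)$, so
\[
e(s)-e(r)\ge f(s,u(r))-f(r,u(r))=\int_r^s\partial_sf(\sigma,u(r))\,\d\sigma.
\]
The integrand equals $\dot P(\sigma)[u(r)]-\partial_x\Lambda(z(\sigma),u(r))[u(\sigma)]$. It is continuous in $(\sigma,r)$ and, by \eqref{eq:EL}, vanishes for $\sigma=r$. The integral is therefore $o(|s-r|)$, uniformly. Exchanging $r$ and $s$ we get $|e(s)-e(r)|=o(|s-r|)$, so $e$ is constant.
\end{proof}

\section{The flow of $K$ and the arrival times}\label{sec:flow}

For an $H^1$ curve $z$ and $t\in\R$, define the curve $z^t=F^t(z)$ by
\[
z^t(s):=\psi_{ts}(z(s)),\qquad s\in[0,1].
\]

\begin{lemma}\label{lem:transport}
The curve $z^t$ is of class $H^1$, and it is an extremal of $L$ if and only if $z$ is an extremal of $L_t$. Moreover,
\begin{equation}\label{eq:transport}
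Q(\dot z^t)=Q(\dot z)-t\ \text{ a.e.},\qquad \cE(z^t)=\cE(z)+t\cQ(z)-\tfrac12t^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s_0\in[0,1]$. Read $z$ in an adapted chart $\varphi$ around $z(s_0)$, and read $z^t$ in the chart $\varphi\circ\psi_{-ts_0}$ around $z^t(s_0)$. The flow preserves $L$ and $K$, so each of $L$, $Q$, $E$ has the same expression in the two charts. For $s$ near $s_0$, the coordinates of the two curves are related by
\[
z^t(s)=z(s)+t(s-s_0)e_0,\qquad \dot z^t(s)=\dot z(s)+te_0.
\]
Thus $z^t$ is $H^1$. Since $L$, $Q$ and $E$ do not depend on $x^0$, \eqref{eq:transport} follows from $Q(e_0)=-1$ and \eqref{eq:shift}. Differentiating the identity $L(x,v+te_0)=L_t(x,v)-\frac12t^2$ in $x$ and in $v$ we also obtain
\[
\partial_xL(z^t,\dot z^t)=\partial_xL_t(z,\dot z),\qquad \partial_vL(z^t,\dot z^t)=\partial_vL_t(z,\dot z).
\]
So the two du Bois-Reymond conditions are the same.
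\end{proof}

Let $z\in\Npq$, so that $\cQ(z)$ is the constant value of $Q(\dot z)$. By \eqref{eq:transport}, $\cE(z^t)=\kappa$ is a quadratic equation in $t$. Its roots are the \emph{arrival times}
\begin{equation}\label{eq:times}
t^\kappa_\pm(z):=\cQ(z)\pm\sqrt{\Delta(z)},\qquad \Delta(z):=\cQ(z)^2+2\big(\cE(z)-\kappa\big).
\end{equation}

\begin{lemma}\label{lem:positive}
$\Delta>0$ on $\Npq$.
\end{lemma}

\begin{proof}
On $\ker Q$ we have $L=L_c$. So for $w\in\ker Q$, Assumption~\ref{ass:3} and \eqref{eq:monotone} give
\begin{equation}\label{eq:horizontal}
E(x,w)-\kappa\ge E(x,w)+L(x,0)=\int_0^1\big(\partial_vL_c(x,w)-\partial_vL_c(x,rw)\big)[w]\,\d r\ge\tfrac12\lambda(x)\norm w^2.
\end{equation}
Let $z\in\Npq$ and $c=\cQ(z)$. By \eqref{eq:transport}, the curve $z^c$ is a.e.\ tangent to $\ker Q$ and $\Delta(z)=2(\cE(z^c)-\kappa)$. This curve is not constant, as it joins $p$ to $\gamma(c)\ne p$. Hence $\Delta(z)>0$ by \eqref{eq:horizontal}.
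\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}[{\cite[Theorem 5.1]{CCGP}}]\label{thm:main}
Let Assumptions~\ref{ass:1}--\ref{ass:3} hold and suppose, as in \cite[Remark 3.1]{CCGP}, that $\cE$ is of class $C^1$. Then $t^\kappa_\pm$ are $C^1$ functions on $\Npq$. A curve $\ell\colon[0,1]\to M$ is a solution of \eqref{eq:EL} with energy $\kappa$ joining $p$ to $\gamma$ if and only if, for some $z\in\Npq$ and one choice of the sign, $\ell=F^{t^\kappa_\pm(z)}(z)$ and
\begin{equation}\label{eq:fermat}
\d t^\kappa_\pm(z)=\pm\frac{\d\cE(z)-\d\cL(z)}{\sqrt{Q^2(\dot z)+2\big(\cE(z)-\kappa\big)}}\qquad\text{on }T_z\Npq.
\end{equation}
\end{theorem}

\begin{proof}
Since $F^{-t}$ inverts $F^t$, the $H^1$ curves from $p$ to $\gamma$ are the curves $z^t$ with $z\in\Opq$ and $t\in\R$. By Lemma~\ref{lem:regularity}, $z^t$ is a solution with energy $\kappa$ if and only if it is an extremal of $L$ and $\cE(z^t)=\kappa$. By Lemma~\ref{lem:transport}, Proposition~\ref{prop:constraint} and \eqref{eq:times}, this holds if and only if
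\begin{equation}\label{eq:core}
z\in\Npq,\qquad t\in\{t^\kappa_+(z),t^\kappa_-(z)\},\qquad \d\cL(z)+t\,\d\cQ(z)=0\ \text{ on }T_z\Npq.
\end{equation}
By Lemma~\ref{lem:positive}, the functions $t^\kappa_\pm$ are $C^1$. Differentiate the identity $\cE+t^\kappa_\pm\cQ-\frac12(t^\kappa_\pm)^2=\kappa$ on $\Npq$ and use $t^\kappa_\pm-\cQ=\pm\sqrt\Delta$. This gives
\[
\pm\sqrt\Delta\;\d t^\kappa_\pm=\d\cE+t^\kappa_\pm\,\d\cQ=(\d\cE-\d\cL)+(\d\cL+t^\kappa_\pm\,\d\cQ).
\]
Hence, for $t=t^\kappa_\pm(z)$, the last condition in \eqref{eq:core} is equivalent to \eqref{eq:fermat}.
\end{proof}

\begin{remark}
The characterization \eqref{eq:core} holds without any differentiability of $\cE$. If $L$ is positively homogeneous of degree $2$ in the velocities, then $\cE=\cL$ and \eqref{eq:fermat} becomes Fermat's principle $\d t^\kappa_\pm(z)=0$.
\end{remark}

\appendix

\section{Affine Noether charge}\label{app:affine}

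Suppose now that the charge in Assumption~\ref{ass:1} is $\partial_vL(x,v)[K]=N(x,v):=Q(v)+d(x)$, with $d$ a flow-invariant $C^1$ function. Put $\cD(z):=\int_0^1d(z)\,\d s$ and $L_t:=L+tN$, and define $\Npq$ by requiring $N(z,\dot z)$ to be a.e.\ constant.

The identities \eqref{eq:shift} follow by the same computation, and \eqref{eq:cyclic} holds with $N$ in place of $Q$. So Proposition~\ref{prop:constraint} and its proof hold with $N$ and $\cQ+\cD$ in place of $Q$ and $\cQ$. In Lemma~\ref{lem:regularity} we take $\Lambda=L+(N-c)^2$, which again differs from $L_c$ by a $C^1$ function affine in $v$. Lemma~\ref{lem:transport} and inequality \eqref{eq:horizontal} are unchanged.

Lemma~\ref{lem:positive}, however, fails: contrary to a statement in \cite[Appendix A]{CCGP}, the roots \eqref{eq:times} need not be real on all of $\Npq$. On $\R^2$ with coordinates $(\theta,y)$, take
\[
L=\tfrac12\dot y^2+4y\dot\theta-\tfrac12\dot\theta^2,\qquad K=\partial_\theta,\qquad \kappa=0,\qquad z(s)=(2s^2-2s,\,s).
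\]
Then $N(z,\dot z)\equiv2$, $\cQ(z)=0$ and $\Delta(z)=-1/3$. We therefore consider $t^\kappa_\pm$ on the open subset $\{\Delta>0\}$ of $\Npq$. No solution is lost in this way.

\begin{theorem}\label{thm:affine}
Let the hypotheses of Theorem~\ref{thm:main} hold, with the affine charge $N$. A curve $\ell$ is a solution of \eqref{eq:EL} with energy $\kappa$ joining $p$ to $\gamma$ if and only if, for some $z\in\Npq$ with $\Delta(z)>0$ and one choice of the sign, $\ell=F^{t^\kappa_\pm(z)}(z)$ and
\[
\d t^\kappa_\pm(z)=\pm\frac{\d\cE(z)-\d\cL(z)-t^\kappa_\pm(z)\,\d\cD(z)}{\sqrt{\Delta(z)}}\qquad\text{on }T_z\Npq.
\]
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:main} applies, with $\d\cL+t\,\d\cQ+t\,\d\cD$ in \eqref{eq:core}, once we know that $\Delta(z)>0$ whenever $z\in\Opq$ and $\ell=z^t$ is a solution with energy $\kappa$. In that case $\Delta(z)=(\cQ(z)-t)^2=\cQ(\ell)^2$ by \eqref{eq:transport}. So it suffices to show that the continuous function $a:=Q(\dot\ell)$ has no zeros.

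The vector $w=\dot\ell+aK$ lies in $\ker Q$, and $E(\ell,w)=\kappa+\frac12a^2$ by \eqref{eq:shift}. Then \eqref{eq:horizontal} gives $\lambda(\ell)\norm w^2\le a^2$, so $\norm{\dot\ell}\le C_1|a|$ for some constant $C_1$. Since $a+d(\ell)$ is constant, $a$ is $C^1$ and $|\dot a|\le C_2|a|$. If $a$ had a zero, it would vanish identically by Gronwall's inequality. Then $\ell$ would be constant, contradicting $p\notin\gamma(\R)$.
\end{proof}

\section{Symmetries of class $C^1$}\label{app:C1}

The $C^3$ regularity of $K$ was used only to know that the flow, and hence the flow-box charts, are $C^2$. By the next proposition, Theorems~\ref{thm:main} and~\ref{thm:affine} therefore hold when $K$ is merely $C^1$.

We follow the method of Matveev and Troyanov \cite{MT}, with a smoothed form of the Binet-Legendre metric. We need the fact that \emph{a $C^1$ diffeomorphism which is an isometry between two $C^1$ Riemannian metrics is of class $C^2$}. This is contained in the case $k=1$, $\alpha=0$ of \cite[Theorem 2.1]{MT}, where it is credited to Sabitov; see also \cite{CH}.

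\begin{proposition}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold, with a linear or affine charge, except that $K$ is only of class $C^1$. Then $(t,x)\mapsto\psi_t(x)$ is of class $C^2$.
\end{proposition}

\begin{proof}
The flow is $C^1$ and preserves $L$ and $K$, hence also $Q$ and $L_c$. Choose $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi(0)>0$, and put $\rho(x,v):=\chi\big(L_c(x,v)-L_c(x,0)\big)$. This function is $C^1$, invariant, and positive near the zero section. By \eqref{eq:monotone}, its support in $v$ is bounded, locally uniformly in $x$. For $\alpha,\beta\in T_x^*M$ set
\[
h_x^*(\alpha,\beta):=\frac{\int_{T_xM}\alpha(v)\beta(v)\rho(x,v)\,\d v}{\int_{T_xM}\rho(x,v)\,\d v}.
\]
The quotient does not depend on the choice of Lebesgue measure on $T_xM$. It is thus the dual of an invariant $C^1$ Riemannian metric $h$, and so each $\psi_t$ is $C^2$. The transformation law of the Christoffel symbols of $h$ reads
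\[
\partial_i\partial_j\psi_t^k=\Gamma^l_{ij}\,\partial_l\psi_t^k-(\Gamma^k_{ab}\circ\psi_t)\,\partial_i\psi_t^a\,\partial_j\psi_t^b,
\]
and shows that these second derivatives are jointly continuous in $(t,x)$. The remaining ones are continuous because $\partial_t\psi_t=K\circ\psi_t$ is $C^1$ and $\partial_t\partial_i\psi_t=(DK\circ\psi_t)\,\partial_i\psi_t$.
\end{proof}

\end{document}
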